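\documentclass{amsart}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PGL}{{\rm PGL}(3,\mathbb{C})}

\title[Maps of $\CP^2$ with no invariant foliation: a parity argument]{Rational maps of $\CP^2$ with equal dynamical degrees and no invariant foliation: a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that the plane rational maps of Kaschner, P\'erez, and Roeder have equal dynamical degrees and that none of their iterates preserves a foliation.
\end{abstract}

\maketitle

\section{Introduction}

A dominant rational map $f:\CP^2\dashrightarrow\CP^2$ has two dynamical degrees,
\[
\lambda_1(f)=\lim_{n\to\infty}(\deg f^n)^{1/n}
\qquad\mbox{and}\qquad
\lambda_2(f)=\#f^{-1}(\mbox{generic point}),
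\]
and it is called \emph{cohomologically hyperbolic} when they differ. The most familiar maps with $\lambda_1=\lambda_2$, such as the birational ones \cite{DF}, tend to preserve a fibration, and Guedj \cite{GUEDJ} asked whether a fibration is always behind the failure of cohomological hyperbolicity. Bedford, Cantat, and Kim \cite{BCK} gave a counterexample in dimension three. Kaschner, P\'erez, and Roeder \cite{KPR} gave one in the plane, and our purpose is to give a simpler proof of their theorem.

\begin{theo}\label{THM:MAIN}
Let $\varphi:\CP^2\dashrightarrow\CP^2$ be defined by
\begin{equation}\label{EQN:PHI}
\varphi[X:Y:Z]=[-Y^2:X(X-Z):-(X+Z)(X-Z)].
\end{equation}
\begin{enumerate}
\item[(a)] We have $\lambda_1(\varphi)=\lambda_2(\varphi)=2$, and no singular holomorphic foliation is invariant under an iterate of $\varphi$.
\item[(b)] Fix $m\geq1$. For $A\in\PGL$ outside a countable union of proper algebraic subsets, hence for Baire generic $A$, both dynamical degrees of $A\circ\varphi^m$ equal $2^m$, and no singular holomorphic foliation is invariant under an iterate of $A\circ\varphi^m$.
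\end{enumerate}
\end{theo}

\noindent
Theorem 1.1 of \cite{KPR} consists of (a) and the case $m=4$ of (b). We also give a short proof for the polynomial example from the same paper.

\begin{theo}\label{THM:POLY}
The conclusions of Theorem \ref{THM:MAIN}(a) hold for the rational self-map of $\CP^2$ that extends
\[
\psi(x,y)=\big(x(x-y)+2,\ (x+y)(x-y)+1\big).
\]
\end{theo}

The proof of (a) in \cite{KPR} starts from the indeterminate point of $\varphi$. Two blow-ups show that $\varphi^4$ sends it to a curve of degree $8$, on which a singular point is then located. Depending on whether this curve is a leaf, the pullback of a foliation is singular at one of two points. Finally, a lemma saying that singularities persist under pullback by any finite holomorphic germ spreads this singularity along an infinite preorbit. (Giraldo and Roeder \cite{GR} have since extended that lemma to all dimensions.) A variant, \cite[Thm.~4.1$'$]{KPR}, replaces the singular point of the curve by the growth of the degrees of its images and a theorem of Jouanolou on algebraic leaves. Diller, Liu, and Roeder \cite[Thm.~B]{DLR} used this variant to treat generic $A\circ f$ for every $f$ with $\deg f=\lambda_2(f)\geq2$, so the extension of (b) to all $m$ is covered by their work.

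We keep from \cite{KPR} the strategy of finding one singularity and spreading it along a preorbit. What is new is the source of the singularity. We show that the pullback of \emph{every} foliation by $\varphi^2$ is singular at $[0:1:0]$, a point where $\varphi^2$ is holomorphic. This comes from separating the even and odd parts of one polynomial identity and taking a $2\times2$ determinant. The point $[0:1:0]$ has an explicit infinite preorbit along which $\varphi^2$ is just a fold $(x,y)\mapsto(x^2,y)$, and the same separation into even and odd parts shows that singularities persist under folds. Thus we need no blow-ups, no image curves, no lemma on general finite germs, and no theorem on algebraic leaves. In exchange, the argument is adapted to these examples and does not replace the general criteria of \cite{KPR}. Part (b) is deduced from the conclusion of (a), without repeating its proof for the perturbed maps.

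The facts we need about foliations are in \S\ref{SEC:BACKGROUND}. In \S\ref{SEC:STRUCTURE} we compute the dynamical degrees of $\varphi$ and exhibit the folds. Theorem \ref{THM:MAIN}(a) is proved in \S\ref{SEC:PHI}, Theorem \ref{THM:POLY} in \S\ref{SEC:PSI}, and Theorem \ref{THM:MAIN}(b) in \S\ref{SEC:GENERIC}, which does not depend on \S\ref{SEC:PSI}.

\section{Background}\label{SEC:BACKGROUND}

We write ``foliation'' for ``singular holomorphic foliation of $\CP^2$'' and use the standard description by forms; see \cite[Ch.~2]{BRUNELLA} or \cite[\S25]{IY}. A foliation $\F$ is given by a non-zero rational $1$-form $\omega$, and two forms give the same foliation when their wedge product is zero. If $f$ is a dominant rational map, then $f^*\F$ is the foliation given by $f^*\omega$. In particular $(f_1\circ f_2)^*\F=f_2^*f_1^*\F$. We call $\F$ \emph{invariant} under $f$ if $f^*\F=\F$.

A foliation has finitely many singular points. To recognize them, call a local holomorphic vector field $\xi$ \emph{tangent} to $\F$ if $\omega(\xi)\equiv0$. By the flow-box theorem,
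\begin{center}
\emph{$\F$ is singular at $q$ if and only if every holomorphic vector field\\ defined near $q$ and tangent to $\F$ vanishes at $q$.}
\end{center}

We say that $f$ has a \emph{fold} at $q$ if it is holomorphic at $q$ and takes the form $(x,y)\mapsto(u,v)=(x^2,y)$ in some holomorphic coordinates centered at $q$ and $f(q)$. The next statement is an easy special case of the lemma on finite germs from \cite{KPR,GR}. We prove it directly.

\begin{lemm}\label{LEM:FOLD}
If $f$ has a fold at $q$ and $\F$ is singular at $f(q)$, then $f^*\F$ is singular at $q$.
\end{lemm}

\begin{proof}
Near $f(q)$, let $\F$ be given by $P\,du+Q\,dv$ with $P,Q$ holomorphic. Let $\xi=\alpha\,\partial_x+\beta\,\partial_y$ be tangent to $f^*\F$ near $q$, so that
\[
2xP(x^2,y)\,\alpha+Q(x^2,y)\,\beta=0.
\]
Write $\alpha=\alpha_0(x^2,y)+x\,\alpha_1(x^2,y)$ and $\beta=\beta_0(x^2,y)+x\,\beta_1(x^2,y)$. The parts of the equation that are odd and even in $x$ say, respectively, that
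\[
2\alpha_0\,\partial_u+\beta_1\,\partial_v
\qquad\mbox{and}\qquad
2u\alpha_1\,\partial_u+\beta_0\,\partial_v
\]
are tangent to $\F$. Both fields therefore vanish at $f(q)$. Hence $\alpha_0(0,0)=\beta_0(0,0)=0$, which means that $\xi(q)=0$.
\end{proof}

\section{Structure of $\varphi$}\label{SEC:STRUCTURE}

The cycle (\ref{EQN:CYCLE}) and the formula (\ref{EQN:SQUARE}) below also appear in \cite[\S3]{KPR}. As there, the computation of $\lambda_1$ follows the usual criterion for algebraic stability \cite[Prop.~1.4.3]{SIBONY}; we include the argument.

\subsection{Dynamical Degrees}
Let $\Phi:\C^3\to\C^3$ be the homogeneous map whose components are the three polynomials in (\ref{EQN:PHI}). Their only common zero in $\CP^2$ is $p=[1:0:1]$.

\begin{lemm}\label{LEM:DEGREES}
For each $n\geq1$, the components of $\Phi^n$ have finitely many common zeros in $\CP^2$. Moreover, $\lambda_1(\varphi)=\lambda_2(\varphi)=2$.
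\end{lemm}

\begin{proof}
Regard $\varphi$ as a map on $\CP^2\setminus\{p\}$, and let $[a:b:c]\neq[1:0:0]$. A preimage of this point must satisfy $X\neq Z$ and $[X:-X-Z]=[b:c]$. So there is none if $2b+c=0$, and otherwise the preimages are
\[
\big[\,b:\pm\sqrt{-a(2b+c)}:-b-c\,\big].
\]
Thus $\lambda_2(\varphi)=2$, and only $[1:0:0]$ can have infinitely many preimages. That point never lands on $p$, because it lies on the cycle
\begin{equation}\label{EQN:CYCLE}
[1:0:0]\mapsto[0:1:-1]\mapsto[-1:0:1]\mapsto[0:1:0]\mapsto[1:0:0].
\end{equation}
By induction on $n$, only finitely many points land on $p$ in fewer than $n$ steps. These are the common zeros of the components of $\Phi^n$. The components thus have no common factor, so $\deg\varphi^n=2^n$ and $\lambda_1(\varphi)=2$.
\end{proof}

\subsection{A Preorbit of Folds}
We use the affine charts $[x:1:z]$ and $[1:u:v]$. Read from the first chart to the second, and from the second to the first, $\varphi$ is given respectively by
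\begin{equation}\label{EQN:CHARTS}
h(x,z)=(z-x)\cdot(x,\,-x-z)
\qquad\mbox{and}\qquad
g(u,v)=\Big(\frac{u^2}{v-1},\,-1-v\Big).
\end{equation}
In the first chart, $\varphi^2=g\circ h$ is therefore
\begin{equation}\label{EQN:SQUARE}
\varphi^2(x,z)=\big(x^2E(x,z),\ z^2-x^2-1\big),
\qquad\mbox{where}\quad E=\frac{(z-x)^2}{x^2-z^2-1}.
\end{equation}
Let $c_0=0$ and $c_{j}=\sqrt{1+c_{j-1}}$ for $j\geq 1$. This real sequence $0,1,\sqrt2,\ldots$ is strictly increasing by induction, so the points
\[
r_j=[0:1:c_j],\qquad j\geq0,
\]
are distinct.

\begin{lemm}\label{LEM:PREORBIT}
For $j\geq1$, the map $\varphi^2$ has a fold at $r_j$ and sends $r_j$ to $r_{j-1}$.
\end{lemm}

\begin{proof}
Since $c_j>0$, the function $E$ is holomorphic and non-zero at $r_j$, so it has a local square root. The functions $x\sqrt E$ and $z^2-x^2-c_j^2$ are coordinates centered at $r_j$, because their Jacobian there is $2c_j\sqrt{E(r_j)}\neq0$. Use $x$ and $z-c_{j-1}$ as coordinates centered at $r_{j-1}$. As $c_j^2=1+c_{j-1}$, formula (\ref{EQN:SQUARE}) says that $\varphi^2$ squares the first coordinate and keeps the second.
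\end{proof}

\section{Proof that no iterate of $\varphi$ has an invariant foliation}\label{SEC:PHI}

The key step uses two features of (\ref{EQN:CHARTS}): the map $g$ is even in $u$, and the map $h$ is homogeneous.

\begin{lemm}\label{LEM:KEY}
For every foliation $\F$, the pullback $(\varphi^2)^*\F$ is singular at $r_0=[0:1:0]$.
\end{lemm}

\begin{proof}
The components of $g$ are rational functions of $u^2$ and $v$. Hence $\varphi^*\F$ is given in the second chart by a form $R(u^2,v)\,d(u^2)+S(u^2,v)\,dv$ with $R,S$ rational. After clearing the denominators of $R$ and $S$, it is given by a non-zero polynomial form
\[
\omega=P\,du+Q\,dv,\qquad\mbox{with $P$ odd in $u$ and $Q$ even in $u$.}
\]
Let $k$ be the least degree of a monomial occurring in $P$ or $Q$, and let $P_k,Q_k$ be the homogeneous parts of degree $k$. They have the same parities as $P,Q$, and they are not both zero.

In the first chart, $r_0$ is the origin and $(\varphi^2)^*\F$ is given by $h^*\omega$. Replace the coordinate $z$ by $s=-x-z$, so that
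\[
h=-(2x+s)\cdot(x,s)=-(2x^2+xs,\ 2xs+s^2).
\]
Let $\xi$ be a holomorphic vector field near $r_0$ that is tangent to $(\varphi^2)^*\F$, that is,
\[
(P\circ h)\cdot\xi(2x^2+xs)+(Q\circ h)\cdot\xi(2xs+s^2)=0,
\]
where $\xi$ acts as a derivation. Write $\xi(r_0)=a\,\partial_x+b\,\partial_s$. We must show that $a=b=0$.

Take the terms of degree $2k+1$ in the last equation and divide them by $(-2x-s)^k$. This gives
\[
P_k(x,s)\,\big[(4a+b)x+as\big]+Q_k(x,s)\,\big[2bx+2(a+b)s\big]=0.
\]
The parts that are even and odd in $x$ vanish separately:
\[
\begin{pmatrix}(4a+b)x&2(a+b)s\\ as&2bx\end{pmatrix}
\begin{pmatrix}P_k(x,s)\\ Q_k(x,s)\end{pmatrix}=0.
\]
Since $(P_k,Q_k)\neq(0,0)$, the determinant $2b(4a+b)x^2-2a(a+b)s^2$ is the zero polynomial. Thus $a(a+b)=0$ and $b(4a+b)=0$. If $a\neq0$, the first equation gives $b=-a$ and the second becomes $-3a^2=0$, which is absurd. So $a=0$, and then $b=0$.
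\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}(a)]
The dynamical degrees were found in Lemma \ref{LEM:DEGREES}. Let $\F$ be any foliation. We claim that $(\varphi^{2n})^*\F$ is singular at $r_0,\ldots,r_{n-1}$ for every $n\geq1$. The case $n=1$ is Lemma \ref{LEM:KEY}. If the claim holds for $n$, then $(\varphi^2)^*(\varphi^{2n})^*\F$ is singular at $r_1,\ldots,r_n$ by Lemmas \ref{LEM:FOLD} and \ref{LEM:PREORBIT}, and at $r_0$ by Lemma \ref{LEM:KEY}. This proves the claim.

If $\F$ were invariant under $\varphi^\ell$ with $\ell\geq1$, it would equal $(\varphi^{2n})^*\F$ for every positive multiple $n$ of $\ell$. It would then be singular at all of the infinitely many points $r_j$, which is impossible.
\end{proof}

\section{Proof that no iterate of $\psi$ has an invariant foliation}\label{SEC:PSI}

We work in $\C^2$, where
\[
\psi(x,y)=(2,1)+(x-y)\cdot(x,\,x+y).
\]
The quadratic part of $\psi$ has Jacobian $2(x-y)^2$. In particular it is dominant, so none of its iterates is zero. Hence $\deg\psi^n=2^n$ and $\lambda_1(\psi)=2$. The critical line $L=\{x=y\}$ is sent to $(2,1)$, which is sent to $q=(4,4)\in L$.

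The equation $\psi(x,y)=(a,b)$ is equivalent to
\[
(x-y)^2=2a-b-3,\qquad x(x-y)=a-2.
\]
So a point off the line $\Gamma=\{2x-y=3\}$ has exactly two preimages, and $\lambda_2(\psi)=2$. These preimages lie off $L$ and are negatives of each other. Since $(0,0)\notin\Gamma$, at least one of them lies off $\Gamma$, as was observed in \cite[\S5]{KPR}.

\begin{proof}[Proof of Theorem \ref{THM:POLY}]
Suppose that $\F$ is invariant under an iterate of $\psi$. Then there are only finitely many foliations $\F_j=(\psi^j)^*\F$, $j\geq0$, so the union $\Sigma$ of their singular sets is finite.

Let $w_0$ be $q$ or $(0,0)$. Then $w_0\notin\Gamma$, so we can choose points $w_1,w_2,\ldots$ off $\Gamma\cup L$ with $\psi(w_j)=w_{j-1}$. Since $\psi(w_0)=(2,1)\in\Gamma$, the orbit of $w_j$ first meets $\Gamma$ at time $j+1$, so the $w_j$ are distinct. The map $\psi$ is locally biholomorphic at $w_1,w_2,\ldots$, so $w_0\in\Sigma$ would force all of them into $\Sigma$. Therefore every $\F_j$ is regular at both $q$ and $(0,0)$.

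Let $H$ and $K$ be holomorphic submersions near $q$, vanishing at $q$, whose level sets are the local leaves of $\F_0$ and $\F_2$. The non-constant function $H\circ\psi^2$ is constant on the local leaves of $\F_2$, so it is a function of $K$, and near $q$ its zero set is $\{K=0\}$. It vanishes on $L$, since $\psi^2(L)=\{q\}$. Hence $K$ vanishes on $L$, and we may scale it so that $dK=dy-dx$ at $q$.

Now $(y-x)\circ\psi=y(x-y)-1$ has differential $dx$ at $(2,1)$. So near the origin
\[
K\circ\psi^2=x(x-y)+\mbox{terms of higher degree}.
\]
The foliation $\F_4$ is given there by $d(K\circ\psi^2)$. The quadratic form $x(x-y)$ is non-degenerate, so every vector field tangent to $\F_4$ vanishes at the origin. This contradicts the regularity of $\F_4$ at $(0,0)$.
\end{proof}

\section{Proof for generic rotations of $\varphi^m$}\label{SEC:GENERIC}

In \cite{KPR,DLR} one shows that the hypotheses of a criterion for non-existence persist for generic $A$. We use instead that having an invariant foliation of bounded degree is itself an algebraic condition on $A$. This kind of argument is classical. It is how Jouanolou \cite{JOU} passes from one foliation without algebraic leaves to generic ones; compare also the study of generic quadratic birational maps in \cite[\S4.2]{CD}. Its only input is that, for a quasi-projective variety $G$, the projection $G\times\CP^N\to G$ sends Zariski closed sets to Zariski closed sets \cite[Ch.~I, \S5.2]{SHAF}.

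For $d\geq1$, let $V_d$ be the vector space of forms $\Omega=R_1\,dX+R_2\,dY+R_3\,dZ$ whose coefficients are homogeneous polynomials of degree $d$ satisfying $XR_1+YR_2+ZR_3=0$. We allow common factors. A non-zero $\Omega\in V_d$ defines a foliation, because $\Omega/X^{d+1}$ descends to a rational $1$-form on $\CP^2$. Every foliation arises in this way for some $d$, by lifting its form to $\C^3$ and clearing denominators. If $F$ is a homogeneous polynomial lift of a dominant map $f$, again with common factors allowed, then the foliation defined by $\Omega$ is invariant under $f$ exactly when $F^*\Omega\wedge\Omega=0$.

\begin{proof}[Proof of Theorem \ref{THM:MAIN}(b)]
Represent $A$ by a matrix and let $F_{A,n}=(A\circ\Phi^m)^n$. This is a lift of $(A\circ\varphi^m)^n$ of degree $2^{mn}$, and its coefficients are homogeneous polynomials, all of the same degree, in the entries of $A$. By Lemma \ref{LEM:DEGREES}, we can choose a line $\Lambda_n\subset\CP^2$ on which $\Phi^{mn}$ has no zero. For $n,d\geq1$, set
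\begin{align*}
B_{n,d}&=\{A\in\PGL\,:\,F_{A,n}^*\Omega\wedge\Omega=0\mbox{ for some }[\Omega]\in\mathbb{P}(V_d)\},\\
D_n&=\{A\in\PGL\,:\,F_{A,n}\mbox{ vanishes at some point of }\Lambda_n\}.
\end{align*}
These sets are projections of Zariski closed subsets of $\PGL\times\mathbb{P}(V_d)$ and $\PGL\times\Lambda_n$, so they are Zariski closed. None contains the identity, by part (a) and by the choice of $\Lambda_n$. Since $\PGL$ is irreducible, they are nowhere dense, and the complement of their union is a dense $G_\delta$.

Let $A$ lie in this complement. Since $A\notin B_{n,d}$ for all $n$ and $d$, no iterate of $A\circ\varphi^m$ has an invariant foliation. Since $A\notin D_n$, the components of $F_{A,n}$ have no common factor, for the zero curve of such a factor would meet $\Lambda_n$. Thus $\deg(A\circ\varphi^m)^n=2^{mn}$ for all $n$, and $\lambda_1(A\circ\varphi^m)=2^m$. Finally, $\lambda_2(A\circ\varphi^m)=\lambda_2(\varphi)^m=2^m$ because $A$ is bijective.
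\end{proof}

\end{document}
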